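\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\numberwithin{equation}{section}

\title{A Complexity Threshold for the Mapping Class Group of a Subshift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The mapping class group $\M(X)$ of a subshift $X$ consists of its self-flow equivalences up to isotopy. Boyle and Chuysurichay asked whether low complexity constrains this group as it constrains the automorphism group. We show that the critical complexity exponent for amenability of $\M(X)$ is exactly one. If $X$ has linear complexity then $\M(X)$ is amenable, with no hypothesis of minimality or on infinitesimals. For every $\eps>0$ there is a transitive subshift of complexity $O(n^{1+\eps})$ whose mapping class group contains a nonabelian free group, and there is a subshift of complexity $O(n^{1+\eps})$ whose mapping class group is Thompson's group $V$. At the same complexity, flow equivalence is a universal countable Borel equivalence relation. These examples stretch orbits exponentially. We show that a minimal subshift, of any entropy, admits such stretching only if it is conjugate to a substitution subshift.
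\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A subshift $(X,\sigma)$ has a suspension $\Sigma X$, a compact space carrying a flow whose orbits we call leaves. A \emph{flow equivalence} between subshifts $X$ and $Y$ is a homeomorphism $\Sigma X\to\Sigma Y$ preserving the direction of the flow. The \emph{mapping class group} $\M(X)$ is the group of flow equivalences from $X$ to itself, taken up to isotopy. Each automorphism of $X$, and of any return system of $X$, determines an element of $\M(X)$.

This paper is about the dependence of $\M(X)$ on the complexity function $P_X(n)$, which counts the words of length $n$ in $X$.

For the automorphism group $\Aut(X)$ this dependence is well studied. Cyr and Kra proved that if $P_X(n)=O(n)$ then finitely generated subgroups of $\Aut(X)$ are virtually abelian \cite{CKlinear}. They also proved that $\Aut(X)/\langle\sigma\rangle$ is a torsion group if $X$ is transitive and $P_X(n)=o(n^2)$ \cite{CKquad}, and that $\Aut(X)$ is amenable for every subshift with $P_X(n)=o(n^2/\log^2 n)$ \cite{CKslow}. Pavlov and Schmieding improved the last bound to $o(n^2/\log n)$ \cite{PavSch}.

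Boyle and Chuysurichay asked in \cite[Question 3.9]{BC} whether there are analogous constraints on the mapping class group of a low complexity shift, minimal or not. Schmieding and Yang \cite{SY} gave positive answers for two classes of minimal subshifts. They showed that $\M(X)$ is finite-by-$\Z$ when $X$ comes from a primitive substitution, and that it is virtually abelian when $\liminf P_X(n)/n<\infty$ and the coinvariants of $X$ have no infinitesimals.

We answer the question for general subshifts, as far as amenability and the complexity exponent are concerned. There is a constraint at linear complexity.

\begin{theorem}[Theorem \ref{thm:linear} in the main text]\label{intro:linear}
If $X$ is any subshift with $P_X(n)=O(n)$, then $\M(X)$ is amenable.
\end{theorem}

In this generality $\M(X)$ need not be virtually solvable (Example \ref{ex:fib}). The constraint disappears at every larger exponent.

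\begin{theorem}[Theorem \ref{thm:free} in the main text]\label{intro:free}
For every $\eps>0$ there is a topologically transitive subshift $X$ with $P_X(n)=O(n^{1+\eps})$ such that $\M(X)$ contains a nonabelian free group.
\end{theorem}

Thus the infimum of the exponents $\alpha$ for which some subshift of complexity $O(n^\alpha)$ has a non-amenable mapping class group is $1$, and it is not attained. In particular the flow analogues of the theorems of \cite{CKquad} and \cite{CKslow} are false. Without transitivity we can compute the whole group.

\begin{theorem}[Theorem \ref{thm:V} and Corollary \ref{cor:universal} in the main text]\label{intro:V}
For every $\eps>0$ there is a subshift $X$ with $P_X(n)=O(n^{1+\eps})$ such that $\M(X)$ is isomorphic to Thompson's group $V$. Moreover, flow equivalence of binary subshifts of complexity $O(n^{1+\eps})$ is a universal countable Borel equivalence relation.
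\end{theorem}

So a subshift of almost linear complexity can have an infinite, finitely presented, simple mapping class group. Salo \cite{Salo} embedded $V$ in the mapping class group of a shift of finite type of positive entropy. For the conjugacy relation on all subshifts, with no bound on complexity, universality is due to Clemens \cite{Clemens}.

The subshifts in Theorems \ref{intro:free} and \ref{intro:V} are not minimal, and we do not decide whether a minimal subshift can have a non-amenable mapping class group. We do show that the mechanism behind these examples is unavailable for minimal subshifts. A mapping class $f$ acts on finite invariant measures, and we write $\|f\|$ for the largest factor by which it multiplies total mass. In our examples this factor grows exponentially with word length.

\begin{theorem}[Theorem \ref{thm:minimal} in the main text]\label{intro:minimal}
Let $X$ be an infinite minimal subshift which is not conjugate to a primitive substitution subshift. Then for every finite set $S\subset\M(X)$,
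\[
\lim_{k\to\infty}\ \max_{s_1,\dots,s_k\in S}\|s_1\cdots s_k\|^{1/k}=1 .
\]
\end{theorem}

For uniquely ergodic $X$ this follows from \cite[Section 4]{SY}. The new case is that of a mapping class which expands some measures and contracts others.

Here is an outline of the arguments. A product of $k$ automorphisms from a fixed finite set has range $O(k)$, and this is the source of the bounds on $\Aut(X)$. A product of $k$ flow equivalences can have range exponential in $k$. At linear complexity there are essentially finitely many ergodic measures, so the exponential behaviour is confined to a virtually abelian quotient. The rest of the group is controlled by counting local rules along the paths between special words, an idea used for automorphisms in \cite{PavSch}. In the other direction, a word over a finite alphabet can be stored in a sequence by writing its $k$th letter at scale $q^k$. Applying or undoing a substitution then adds or removes the first letter. Only $O(\log n/\log q)$ letters are visible in a window of length $n$, so the cost in complexity is a small power of $n$. For Sturmian subshifts this use of substitutions is classical, and it underlies Fokkink's classification \cite{Fokkink,BW} (see also \cite{SchSim}).

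The paper is arranged as follows. Section 2 sets up a calculus of codes for flow equivalences. Section 3 proves Theorem \ref{intro:linear} and Section 4 proves Theorem \ref{intro:free}. In Section 5 we describe all flow equivalences between certain unions of Sturmian subshifts and deduce Theorem \ref{intro:V}. Section 6 concerns minimal subshifts.

\section{The mapping class group of a subshift}

A subshift is a nonempty closed shift-invariant set $X\subset A^\Z$, where $A$ is finite. It may have isolated points. We write $L_n(X)$ for its set of words of length $n$, and $[u]$ for the cylinder of points with the word $u$ starting at coordinate $0$. A word is \emph{right special} if it extends to the right by at least two different letters, and \emph{left special} is defined likewise. There are at most $P_X(n+1)-P_X(n)$ right special words of length $n$, and the same bound holds on the left.

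The flow on $\Sigma X$ is written $(z,t)\mapsto z+t$. We regard $X$ as a subset of $\Sigma X$, so that $x+1=\sigma x$. For continuous maps $f,g\colon\Sigma X\to\Sigma Y$ we write $f\simeq g$ if there is a continuous $\eta\colon \Sigma X\to\R$ with
\[
g(z)=f(z)+\eta(z)\quad\text{for all } z\in\Sigma X.
\]
Two flow equivalences are isotopic if and only if $f\simeq g$ \cite[Theorem 3.1]{BCE}. In particular, a map isotopic to the identity preserves every leaf.

\subsection{Codes}
A \emph{cross section} is a clopen set $C\subset X$ meeting every orbit. It has a continuous return time $r_C$ and a return map $\sigma_C$, and $(C,\sigma_C)$ is conjugate to a subshift. If $D\subset Y$ is another cross section, a conjugacy $\phi\colon(C,\sigma_C)\to(D,\sigma_D)$ extends to a flow equivalence $S_\phi\colon \Sigma X\to\Sigma Y$ which is affine between successive visits to $C$. Every flow equivalence is isotopic to some $S_\phi$; this is the theorem of Parry and Sullivan \cite{PS}, in the form given in \cite[Theorem 4.1]{BCE}.

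We will use a description that composes more easily. It is a version of the dill maps of Salo and T\"orm\"a \cite{ST}.

\begin{definition}
A \emph{code} from $X$ to $Y$ is a pair of continuous maps $\Phi\colon X\to Y$ and $\kappa\colon X\to\Z$ such that $\Phi(\sigma x)=\sigma^{\kappa(x)}\Phi(x)$. It defines a map $S_{\Phi,\kappa}\colon\Sigma X\to\Sigma Y$ by
\[
S_{\Phi,\kappa}(x+t)=\Phi(x)+t\kappa(x),\qquad 0\le t\le 1 .
\]
The code \emph{represents} a flow equivalence $f$ if $f\simeq S_{\Phi,\kappa}$. Codes $(\Phi,\kappa)$ and $(\Phi',\kappa')$ are \emph{cohomologous} if there is a continuous $b\colon X\to\Z$ with $\Phi'(x)=\sigma^{b(x)}\Phi(x)$ and $\kappa'=\kappa+b\circ\sigma-b$.
\end{definition}

We write $\kappa^{(n)}$, $n\in\Z$, for the cocycle generated by $\kappa$, so that $\Phi(\sigma^nx)=\sigma^{\kappa^{(n)}(x)}\Phi(x)$.

\begin{lemma}\label{lem:codes}
\begin{enumerate}
\item $S_{\Phi,\kappa}\simeq S_{\Phi',\kappa'}$ if and only if the two codes are cohomologous.
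\item Every flow equivalence is represented by a code with $\kappa\ge0$. For any code representing it, $\kappa^{(n)}(x)\to\pm\infty$ as $n\to\pm\infty$.
\item If $(\Phi_f,\kappa_f)$ and $(\Phi_g,\kappa_g)$ represent $f$ and $g$, then $fg$ is represented by the composite code
\[
\Phi_{fg}=\Phi_f\circ\Phi_g,\qquad \kappa_{fg}(x)=\kappa_f^{(\kappa_g(x))}(\Phi_g x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $S_{\Phi',\kappa'}=S_{\Phi,\kappa}+\eta$. Both maps take $X$ into $Y$, so $b=\eta|_X$ is integer valued, and $\Phi'=\sigma^b\Phi$. The function
\[
t\mapsto t\kappa(x)+\eta(x+t)-b(x)-t\kappa'(x),\qquad 0\le t\le1,
\]
is continuous, vanishes at $0$, and takes values in the discrete stabilizer of $\Phi(x)$. It therefore vanishes at $t=1$, which gives the relation between $\kappa$ and $\kappa'$. For the converse, interpolate $b$ linearly along leaves.

(2) Given $\phi\colon C\to D$, put $\Phi(x)=\phi(\sigma^jx)$, where $j\ge0$ is least with $\sigma^jx\in C$. Put $\kappa(x)=r_D(\phi x)$ on $C$ and $\kappa=0$ elsewhere. The maps $S_{\Phi,\kappa}$ and $S_\phi$ agree on $C$ and advance by the same amount between successive visits, so this code represents $S_\phi$. Its sums $\kappa^{(n)}$ diverge as claimed, and by (1) so do those of any other representing code.

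(3) We have $fg\simeq S_{\Phi_f,\kappa_f}\circ g\simeq S_{\Phi_f,\kappa_f}\circ S_{\Phi_g,\kappa_g}$. The last map agrees with $S_{\Phi_{fg},\kappa_{fg}}$ on $X$ and advances by the same amount along each unit arc.
\end{proof}

Suppose $\kappa\ge0$ and the code represents a flow equivalence. Its \emph{local rule} assigns to $x$ the possibly empty word $F(x)=\Phi(x)_{[0,\kappa(x))}$. The rule has \emph{radius} $r$ if $F(x)$ depends only on $x_{[-r,r]}$. We have
\[
\Phi(x)=\cdots F(\sigma^{-1}x)\,.\,F(x)F(\sigma x)\cdots .
\]
We call $F(\sigma^ix)\cdots F(\sigma^{j-1}x)$ the \emph{output} of the interval $[i,j)$ of $x$.

\begin{lemma}\label{lem:section}
Let flow equivalences $f,f'\colon\Sigma X\to\Sigma Y$ be represented by codes with $\kappa,\kappa'\ge0$, and let $C$ be a cross section. If for every $x\in C$ the two codes give the same output on $[0,r_C(x))$, then $f$ and $f'$ are isotopic.
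\end{lemma}

\begin{proof}
The hypothesis gives $\Phi=\Phi'$ on $C$. For $x\in C$ and $0\le j<r_C(x)$ put $b(\sigma^jx)=\kappa'^{(j)}(x)-\kappa^{(j)}(x)$. The two outputs have equal length, so $b$ makes the codes cohomologous.
\end{proof}

\subsection{Restriction to subsystems}
For a clopen set $U\subset X$, let $X_U=\bigcap_{n\in\Z}\sigma^nU$. The next lemma says that an isotopy on a subsystem spreads to all nearby orbits.

\begin{lemma}\label{lem:spread}
Let $f,f'$ be flow equivalences from $X$ to subshifts of a common full shift, and let $Z\subset X$ be closed and invariant. If $f\simeq f'$ on $\Sigma Z$, then there is a clopen set $U\supset Z$ such that $f\simeq f'$ on $\Sigma X_U$.
\end{lemma}

\begin{proof}
Choose representing codes. Their restrictions to $Z$ are cohomologous by Lemma \ref{lem:codes}(1). Extend the function $b$ continuously to $X$ and use it to modify one of the codes, so that the two agree on $Z$. Let $K=\max|\kappa|$ and
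\[
U=\{x : \kappa(x)=\kappa'(x)\text{ and }\Phi(x)_{[-K,K]}=\Phi'(x)_{[-K,K]}\}.
\]
If $x\in X_U$, then $\Phi(x)$ and $\Phi'(x)$ agree within distance $K$ of each coordinate $\kappa^{(n)}(x)$. These neighbourhoods cover $\Z$ by Lemma \ref{lem:codes}(2). So the codes coincide on $X_U$.
\end{proof}

\subsection{Coinvariants and measures}
The group of coinvariants of $X$ is $\mathcal G_X=C(X,\Z)/\{\gamma\circ\sigma-\gamma\}$. Let $f\colon\Sigma X\to\Sigma Y$ be represented by a code with $\kappa\geq0$. For a continuous function $\gamma$ on $Y$ and a finite invariant measure $\mu$ on $X$, define
\[
\gamma_f(x)=\sum_{0\le j<\kappa(x)}\gamma(\sigma^j\Phi x),\qquad
\int\gamma\,d(f_*\mu)=\int\gamma_f\,d\mu ,
\]
and put $f^*[\gamma]=[\gamma_f]$ when $\gamma$ is integer valued. Passing to a cohomologous code changes $\gamma_f$ by a coboundary, and $\gamma_f$ is a coboundary when $\gamma$ is. So $f^*\colon\mathcal G_Y\to\mathcal G_X$ and $f_*$ depend only on the isotopy class of $f$, and $f_*\mu$ is invariant. By Lemma \ref{lem:codes}(3), $(fg)^*=g^*f^*$ and $(fg)_*=f_*g_*$. These are the actions studied in \cite[Section 4]{SY}.

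The measure $f_*\mu$ has total mass $\int\kappa\,d\mu$. We set
\[
\|f\|=\max\Big\{\int\kappa\,d\mu : \mu\text{ an invariant probability measure on }X\Big\}.
\]

\section{The mapping class group of a subshift of linear complexity}

The goal of this section is the following more precise form of Theorem \ref{intro:linear}.

\begin{theorem}\label{thm:linear}
Let $X\subset A^\Z$ be a subshift with $P_X(n)\le Bn$ for all $n\geq1$. Then $\M(X)$ has normal subgroups $\mathcal K\subset\mathcal N$ such that
\begin{enumerate}
\item $\mathcal K$ is locally finite;
\item every finitely generated subgroup of $\mathcal N/\mathcal K$ has subexponential growth;
\item $\M(X)/\mathcal N$ is virtually abelian.
\end{enumerate}
In particular $\M(X)$ is amenable.
\end{theorem}

We take $B$ to be a positive integer. Call a periodic orbit \emph{isolated} if its points are isolated in $X$, and let $Y$ be the complement in $X$ of the isolated periodic orbits. These orbits correspond to the circles which are open in $\Sigma X$, so every self-flow equivalence preserves $\Sigma Y$. If $Y$ is empty then $X$ and $\M(X)$ are finite, so we assume that $Y$ is nonempty. Let $\mathcal K$ be the kernel of the restriction map $\M(X)\to\M(Y)$.

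\begin{lemma}\label{lem:kernel}
The group $\mathcal K$ is locally finite.
\end{lemma}

\begin{proof}
Let $[f]\in\mathcal K$. By Lemma \ref{lem:spread} there is a clopen $U\supset Y$ with $f\simeq\mathrm{id}$ on $\Sigma X_U$. The set $X\setminus U$ is compact and consists of isolated points, so it is finite. Hence $X\setminus X_U$ is a finite union of isolated periodic orbits, and $f$ permutes the corresponding circles. If it preserves each of them, then $f\simeq\mathrm{id}$ on each of them and therefore on $\Sigma X$. So $\mathcal K$ embeds in the group of finitely supported permutations of the isolated periodic orbits.
\end{proof}

\begin{lemma}\label{lem:measures}
The subshift $Y$ has at most $2B$ periodic orbits and finitely many ergodic probability measures.
\end{lemma}

\begin{proof}
A periodic orbit in $Y$ is approximated by points of $X$ outside it. So for every $n$ it contains a word of length $n$ which is right or left special in $X$. Given $N$ such orbits, they have no words of length $n$ in common once $n$ is large. Hence $2(P_X(n+1)-P_X(n))\ge N$ for all large $n$, and $N\le 2B$.

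A subshift with $\liminf P_X(n)/n<k$ has at most $k-1$ nonatomic ergodic probability measures \cite{CKgeneric}. An atomic ergodic measure is carried by a periodic orbit.
\end{proof}

Let $\mu_1,\dots,\mu_d$ be the ergodic probability measures of $Y$. The group $\M(Y)$ acts by linear automorphisms on the cone which they span, so it permutes the extreme rays. This gives a homomorphism from $\M(Y)$ to the virtually abelian group $\R_{>0}^{\,d}\rtimes\mathrm{Sym}(d)$. Let $\M_1$ be its kernel, and let $\mathcal N$ be the preimage of $\M_1$ in $\M(X)$. Then (3) holds and $\mathcal N/\mathcal K$ embeds in $\M_1$. It remains to bound growth in $\M_1$.

Fix a finite symmetric set $S\subset\M_1$ containing the identity. For each $s\in S$ fix a representing code with $\kappa_s\ge0$, and let $r$ be a common radius for the local rules.

\begin{lemma}\label{lem:cone}
For every $\eps\in(0,1/2)$ there is a constant $c_\eps$ with the following property. For every $k$, the local rule of any composite of $k$ of the chosen codes has a radius, and has words of length, at most
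\[
R_k=\Big\lceil c_\eps\Big(\frac{1+\eps}{1-\eps}\Big)^k\Big\rceil .
\]
\end{lemma}

\begin{proof}
Each $\kappa_s$ has integral $1$ against every invariant probability measure. Hence $\kappa_s^{(n)}/n\to1$ uniformly, and there is $c$ such that
\[
(1-\eps)n-c\le\kappa_s^{(n)}(y)\le(1+\eps)n+c\qquad(s\in S,\ y\in Y,\ n\ge0).
\]
Let $(\Phi_j,\kappa_j)$ be the composite of the first $j$ codes applied, and $F_j$ its rule. The upper bound gives by induction
\[
\kappa_j\le\ell:=(1+\eps)^k(1+c/\eps)\qquad(j\le k).
\]
Put $c'=r+c+2$. By the lower bound, if $y$ and $y'$ agree on $[-t,t]$ then $\Phi_sy$ and $\Phi_sy'$ agree on $[-t',t']$, where $t'=(1-\eps)t-c'$. So $\Phi_jy$ and $\Phi_jy'$ agree up to distance $(1-\eps)^jt-c'/\eps$ from the origin.

Take $t=(1-\eps)^{-k}(\ell+r+c'/\eps)$. Then $\Phi_jy$ and $\Phi_jy'$ agree on $[-\ell-r,\ell+r]$ for all $j\le k$. The word $F_{j+1}(y)$ is the output, under the next code, of the interval $[0,\kappa_j(y))$ of $\Phi_jy$. By induction $F_j(y)=F_j(y')$ for all $j\le k$. Thus $F_k$ has radius at most $t$, and its words have length at most $\ell\le t$.
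\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Fix $\eps$ and $k$, and put $R=R_k$ and $N=2R+1$. Since $P_Y(2N)\le 2BN$, there is $n\in[N,2N)$ with $P_Y(n+1)-P_Y(n)\le2B$. Consider the Rauzy graph of $Y$ with vertex set $L_n(Y)$ and edge set $L_{n+1}(Y)$. Let $W$ consist of the right special vertices, together with one vertex from each cycle that contains no right special vertex. Distinct cycles of this kind come from distinct periodic orbits of $Y$, so $|W|\le4B$.

A vertex outside $W$ has a unique successor, and no cycle avoids $W$. So there are at most $4B|A|$ paths that begin in $W$ and end at their first return to $W$, and each has length at most $P_Y(n)\le Bn$. For the same reason
\[
C=\{y\in Y: y_{[-R,\,n-R)}\in W\}
\]
is a cross section.

Consider a composite of $k$ of the chosen codes. Its rule has radius $R$, so $F(y)$ is a function of the vertex $y_{[-R,n-R)}$. Hence for $y\in C$ the output of $[0,r_C(y))$ depends only on the first return path that $y$ follows. This output is a word of $Y$ of length at most $BnR\le Bn^2$. There are at most $1+B(Bn^2)^2\le2B^3n^4$ such words. By Lemma \ref{lem:section}, the outputs along the first return paths determine the mapping class. Since $n\le6R_k$, we obtain
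\[
|S^k|\le\big(2B^3(6R_k)^4\big)^{4B|A|}.
\]
Therefore
\[
\limsup_{k\to\infty}\frac1k\log|S^k|\le16B|A|\log\frac{1+\eps}{1-\eps}.
\]
Letting $\eps\to0$ proves (2). Finite groups, abelian groups and groups of subexponential growth are amenable, and amenability is preserved by directed unions and extensions.
\end{proof}

\begin{example}\label{ex:fib}
The subgroup $\mathcal K$ can be large. Let $\tau$ be the Fibonacci substitution $0\mapsto01$, $1\mapsto0$. Let $X$ be the union of the Fibonacci subshift and the periodic orbits obtained by repeating the words $w_k=\tau^k(0)$. The word $w_kw_k=\tau^k(00)$ occurs in the Fibonacci subshift. So the $k$th periodic orbit contributes no new word of length at most $|w_k|$. It follows that $X$ is closed, that each of these orbits is isolated, and that
\[
P_X(n)\le n+1+\sum_{|w_k|<n}|w_k|=O(n).
\]
Any finitely supported permutation of the circles is realized by a flow equivalence. Hence $\M(X)$ contains every finite group.
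\end{example}

\section{A transitive subshift with a non-amenable mapping class group}

Throughout this section
\[
G=\langle a,b,c\mid a^2=b^2=c^2=1\rangle .
\]
Elements of $G$ are identified with reduced words, and $|g|$ denotes length. The subgroup $\langle ab,ac\rangle$ is free of rank two, so Theorem \ref{intro:free} follows from the next result by taking $q$ large.

\begin{theorem}\label{thm:free}
For every integer $q\ge4$ there is a topologically transitive subshift $X$ such that $P_X(n)=O(n^{1+\log4/\log q})$ and $G$ embeds in $\M(X)$.
\end{theorem}

\subsection{The construction}
Let $A=\{a,b,c,*,e\}$. For $s\in\{a,b,c\}$ define a substitution of constant length $q$ by
\[
\theta_s(x)=s^{q-2}\,{*}\,x\qquad(x\in A).
\]
For a reduced word $g=s_1\cdots s_k$, put $\theta_g=\theta_{s_1}\circ\cdots\circ\theta_{s_k}$ and define the \emph{piece}
\[
Q_g=\theta_g(e),
\]
a word of length $q^{|g|}$. If $w=(g_1,\dots,g_m)$ is a sequence of elements of $G$, we write $Q(w)=Q_{g_1}\cdots Q_{g_m}$ and $hw=(hg_1,\dots,hg_m)$. The same notation is used for infinite sequences.

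Let $(h_j)_{j\ge0}$ be a sequence in which every element of $G$ appears infinitely often. Define finite sequences by concatenation:
\[
w_0=(1),\qquad w_{j+1}=w_j\,(h_jw_j).
\]
Let $X$ be the set of points of $A^\Z$ all of whose subwords occur in some $Q(w_j)$.

If $i\ge j$ and $h_i=g$, then $gw_j$ is a prefix of the second half of $w_{i+1}$. So for all $g$ and $j$, the word $Q(gw_j)$ occurs infinitely often in the one-sided sequence $\lim_iQ(w_i)$. In particular that sequence is recurrent. Hence its subwords are exactly the words of $X$, the subshift $X$ is transitive, and every $Q(gw_j)$ is a word of $X$.

\subsection{The action}
Call the words $\theta_s(x)$, $x\in A$, the \emph{$s$-blocks}. A \emph{block} is either an $s$-block for some $s$ or the one-letter word $e$. In a concatenation of blocks, an occurrence of $*$ is preceded by a letter of $\{a,b,c\}$ exactly when it is the next to last letter of an $s$-block for some $s$. This locates the blocks of length $q$, and the remaining letters are blocks $e$. So a bi-infinite concatenation of blocks has a unique decomposition, and the decomposition can be read from windows of bounded length.

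Fix $s$. An \emph{$s$-unit} is a word of the form $\beta$ or $\theta_s(\beta)$, where $\beta$ is a block which is not an $s$-block. A bi-infinite concatenation of $s$-units is also uniquely and locally decomposable. Indeed, first decompose it into blocks and replace each $s$-block by its last letter. This turns each unit into a single block, and we decompose again.

Let $\iota_s$ be the involution on $s$-units that exchanges $\beta$ and $\theta_s(\beta)$. If $g$ does not begin with $s$, then $Q_g$ is a concatenation of blocks which are not $s$-blocks, and $Q_{sg}=\theta_s(Q_g)$. Thus every piece is a concatenation of $s$-units, and
\begin{equation}\label{eq:swap}
\text{applying $\iota_s$ to each unit exchanges $Q_g$ and $Q_{sg}$, for every $g\in G$.}
\end{equation}

Every point of $X$ is therefore a concatenation of $s$-units. The points at which a unit begins at coordinate $0$ form a cross section $C_s$. For $x\in C_s$, let $\phi_s(x)$ be obtained by applying $\iota_s$ to every unit, keeping the origin at the start of the corresponding unit. By \eqref{eq:swap} this operation takes $Q(w_j)$ to $Q(sw_j)$, which is a word of $X$. Since units are recognized locally, $\phi_s(x)\in C_s$. So $\phi_s$ is an automorphism of the return system on $C_s$ with $\phi_s^2=\mathrm{id}$, and $S_{\phi_s}$ is an involution of $\Sigma X$.

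\begin{lemma}\label{lem:pingpong}
The homomorphism $G\to\M(X)$ given by $s\mapsto[S_{\phi_s}]$ is injective.
\end{lemma}

\begin{proof}
Let $Y_s$ be the set of points of $X$ which are concatenations of $s$-blocks. The three sets $Y_a,Y_b,Y_c$ are invariant and pairwise disjoint. They are nonempty because there are arbitrarily long pieces $Q_g$ with $g$ beginning with $s$. If $t\ne s$, then $S_{\phi_s}$ maps $\Sigma Y_t$ into $\Sigma Y_s$.

Given a nontrivial reduced word $g=s_1\cdots s_k$, choose $t\notin\{s_1,s_k\}$. Then $g$ maps $\Sigma Y_t$ into $\Sigma Y_{s_1}$. So it moves a leaf, and it is not isotopic to the identity.
\end{proof}

\subsection{The complexity}
The sequences $w_j$ converge to a right-infinite sequence $\gamma^+$ whose first entry is $1$. There is a similar limit on the left. Let $\delta_j$ be the last entry of $w_j$. Since $\delta_{j+1}=h_j\delta_j$, the sequence $\delta_{j+1}^{-1}w_{j+1}$ ends with $\delta_j^{-1}w_j$. So there is a left-infinite sequence $\gamma^-$, with last entry $1$, which has every $\delta_j^{-1}w_j$ as a suffix. Consequently
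\begin{equation}\label{eq:ends}
gw_j\text{ is a prefix of }g\gamma^+\text{ and a suffix of }g\delta_j\gamma^- .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Only the bound on $P_X$ remains. Fix $n\ge2$, and let $k$ be least with $q^k\ge n$. Let $\mathcal T$ consist of the pieces $Q_g$ with $|g|<k$ and the words $\theta_g(x)$ with $|g|=k$ and $x\in A$. Then $|\mathcal T|\le9\cdot2^k$, and each word in $\mathcal T$ has length at most $q^k<qn$. A piece $Q_g$ with $|g|\ge k$ is a concatenation of words from $\mathcal T$ of length $q^k\ge n$.

As $g$ ranges over $G$, the sequences $Q(g\gamma^+)$ have at most $|\mathcal T|$ different prefixes of length $n$. Indeed, this prefix is determined by $g$ if $|g|<k$, and otherwise by the word of $\mathcal T$ with which $Q_g$ begins. In the same way the sequences $Q(g\gamma^-)$ have at most $|\mathcal T|$ different suffixes of length $n$.

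Let $u\in L_n(X)$, and fix an occurrence of $u$ in some $Q(w_j)$. If it lies within a single piece, then $u$ is a subword of a concatenation of two words from $\mathcal T$. There are at most $2qn|\mathcal T|^2$ such $u$.

Otherwise the occurrence meets at least two pieces. For each $i\le j$, the sequence $w_j$ is a concatenation of $2^{j-i}$ translates of $w_i$, and these decompositions are nested. Take the smallest of these translates that contains the occurrence. It has the form $(gw_i)(gh_iw_i)$, and the occurrence meets both halves. By \eqref{eq:ends}, $u$ is a suffix of some $Q(g'\gamma^-)$ followed by a prefix of some $Q(g''\gamma^+)$. There are at most $n|\mathcal T|^2$ such $u$.

Since $q^{k-1}<n$, we conclude that
\[
P_X(n)\le 81(2q+1)\,n\,4^k\le 324(2q+1)\,n^{1+\log4/\log q}.\qedhere
\]
\end{proof}

\begin{remark}
Suppose $q>4$. Every return system $(C,\sigma_C)$ of $X$ is transitive, and is conjugate to a subshift whose complexity is at most $P_X(Kn)$ for some constant $K$. This is $o(n^2)$, so $\Aut(C,\sigma_C)/\langle\sigma_C\rangle$ is a torsion group by \cite{CKquad}. The generators $a,b,c$ are each induced by an automorphism of a return system, but no element of infinite order in $\M(X)$ arises in this way.
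\end{remark}

\section{The mapping class group of a union of Sturmian subshifts}

Fix $q\ge2$ and a set $D$ of $d\ge2$ integers, each at least $q$. Let $\D=D^\N$. A \emph{prefix replacement} is a map $u\D\to v\D$ of the form $u\zeta\mapsto v\zeta$, where $u$ and $v$ are finite words over $D$. The homeomorphisms of $\D$ which are locally prefix replacements form the Higman--Thompson group $V_d$. For $d=2$ this is Thompson's group $V$, which is infinite, simple and finitely presented \cite{CFP}.

For $\omega\in\D$ let $\rho(\omega)$ be the continued fraction $[\omega_1;\omega_2,\omega_3,\dots]$. Let $X_\omega\subset\{0,1\}^\Z$ be the Sturmian subshift in which the frequency of $0$ is $\rho(\omega)$ times the frequency of $1$. For a nonempty closed set $\Omega\subset\D$, put
\[
X_\Omega=\bigcup_{\omega\in\Omega}X_\omega .
\]

\begin{theorem}\label{thm:V}
The set $X_\D$ is a subshift of complexity $O(n^{1+\log d/\log q})$, and $\M(X_\D)$ is isomorphic to $V_d$.
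\end{theorem}

\subsection{Sturmian substitutions}
For $m\in D$ let
\[
\tau_m\colon\ 0\mapsto0^m1,\quad 1\mapsto0,\qquad\qquad M_m=\begin{pmatrix}m&1\\1&0\end{pmatrix}.
\]
For $u=m_1\cdots m_k$ put $\tau_u=\tau_{m_1}\circ\cdots\circ\tau_{m_k}$ and $M_u=M_{m_1}\cdots M_{m_k}$. We use the following standard facts \cite[Chapter 6]{Fogg}. Each $X_\omega$ is minimal and uniquely ergodic, it has $n+1$ words of length $n$, and $L_2(X_\omega)=\{00,01,10\}$. Moreover $X_{m\omega}$ is the union of the shifts of $\tau_m(X_\omega)$.

If $|u|=k$, then $\tau_u(0)$ and $\tau_u(1)$ have length at least $q^{k-1}$. So for $n\le q^{k-1}$, the words of length $n$ in $X_{u\zeta}$ are those occurring in $\tau_u(00)$, $\tau_u(01)$ or $\tau_u(10)$. Hence
\begin{equation}\label{eq:lang}
L_n(X_\omega)\text{ depends only on }\omega_1\cdots\omega_k\text{ whenever }q^{k-1}\ge n .
\end{equation}
It follows that $\{(x,\omega):\omega\in\Omega,\ x\in X_\omega\}$ is compact. Its projection to the first coordinate is injective, because distinct minimal subshifts are disjoint. So $X_\Omega$ is a subshift, and the map $X_\Omega\to\Omega$ with fibres $X_\omega$ is continuous. Taking $k=\lceil\log n/\log q\rceil+1$ in \eqref{eq:lang} gives
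\begin{equation}\label{eq:sturmcomplexity}
P_{X_\Omega}(n)\le(n+1)\,d^{\,2}\,n^{\log d/\log q}.
\end{equation}

In a concatenation of the words $0^m1$ and $0$, each letter $1$ ends a copy of $0^m1$, so the decomposition is unique and local. Therefore $\tau_m$ is a conjugacy from $X_\D$ to the return system on a cross section of $X_{m\D}$. Let $\tilde\tau_m\colon\Sigma X_\D\to\Sigma X_{m\D}$ be the resulting flow equivalence, and put $\tilde\tau_u=\tilde\tau_{m_1}\cdots\tilde\tau_{m_k}$. The flow equivalence $\tilde\tau_v\tilde\tau_u^{-1}$ maps $\Sigma X_{u\zeta}$ onto $\Sigma X_{v\zeta}$ for every $\zeta\in\D$.

The following lemma is Fokkink's theorem \cite{Fokkink,BW}, with the isotopy class of the flow equivalence recorded.

\begin{lemma}\label{lem:fokkink}
Let $f\colon\Sigma X_\omega\to\Sigma X_{\omega'}$ be a flow equivalence. Then there are words $u,v$ and $\zeta\in\D$ such that $\omega=u\zeta$, $\omega'=v\zeta$, and $f\simeq\tilde\tau_v\tilde\tau_u^{-1}$ on $\Sigma X_\omega$.
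\end{lemma}

\begin{proof}
The coinvariants of a Sturmian subshift are freely generated by the classes $e_0,e_1$ of the indicator functions of the two letter cylinders \cite[Theorem 5.3]{PSS}. Define $M(f)\in GL_2(\Z)$ by $f^*e_i=\sum_jM(f)_{ij}e_j$. Then $M(fg)=M(f)M(g)$ and $M(\tilde\tau_u)=M_u$. By unique ergodicity, $M(f)$ takes the column vector $(\rho(\omega),1)$ to a positive multiple of $(\rho(\omega'),1)$.

Write $\omega=u\zeta$ with $u=u'm$ long. The columns of $M_{u'}$ are close in direction to $(\rho(\omega),1)$, so $M(f)M_{u'}$ has positive entries. Hence
\[
M(f)M_u=M(f)M_{u'}M_m=\begin{pmatrix}p&p'\\ r&r'\end{pmatrix}\quad\text{with } r>r'>0,
\qquad
\rho(\omega')=\frac{p\rho(\zeta)+p'}{r\rho(\zeta)+r'} .
\]
This matrix has determinant $\pm1$, and $\rho(\zeta)>1$. By \cite[Theorem 172]{HW}, $p'/r'$ and $p/r$ are consecutive convergents of $\rho(\omega')$, and $\rho(\zeta)$ is the next complete quotient. That is, $\omega'=v\zeta$ for a word $v$ with $M(f)M_u=M_v$.

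The self-flow equivalence $\tilde\tau_v^{-1}f\tilde\tau_u$ of $X_\zeta$ thus acts trivially on the coinvariants. For a minimal Cantor system, such a mapping class is induced by an automorphism \cite[Section 4]{SY}. Every automorphism of a Sturmian subshift is a power of the shift \cite{Olli}, so $\tilde\tau_v^{-1}f\tilde\tau_u$ is isotopic to the identity.
\end{proof}

\subsection{Flow equivalences between unions}
A flow equivalence $f\colon\Sigma X_\Omega\to\Sigma X_{\Omega'}$ takes minimal sets to minimal sets. So it determines a bijection $h_f\colon\Omega\to\Omega'$, which depends only on the isotopy class of $f$.

\begin{proposition}\label{prop:local}
Let $\Omega,\Omega'\subset\D$ be nonempty closed sets.
\begin{enumerate}
\item Every homeomorphism $h\colon\Omega\to\Omega'$ which is locally the restriction of a prefix replacement is $h_f$ for some flow equivalence $f$.
\item Let $f\colon\Sigma X_\Omega\to\Sigma X_{\Omega'}$ be a flow equivalence. Every $\omega\in\Omega$ has a clopen neighbourhood $W$ in $\Omega$ for which there are words $u,v$ with $W\subset u\D$ and $f\simeq\tilde\tau_v\tilde\tau_u^{-1}$ on $\Sigma X_W$.
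\end{enumerate}
\end{proposition}

\begin{proof}
(1) Partition $\Omega$ into finitely many clopen sets $W$, on each of which $h$ has the form $u\zeta\mapsto v\zeta$. The sets $\Sigma X_W$ form a clopen partition of $\Sigma X_\Omega$. Define $f$ to be $\tilde\tau_v\tilde\tau_u^{-1}$ on $\Sigma X_W$.

(2) Lemma \ref{lem:fokkink} gives $u$ and $v$ with $f\simeq\tilde\tau_v\tilde\tau_u^{-1}$ on $\Sigma X_\omega$. Both maps are defined on the suspension of $X_{\Omega\cap u\D}$. By Lemma \ref{lem:spread}, the same relation holds on all orbits which stay in some clopen neighbourhood $U$ of $X_\omega$. By \eqref{eq:lang}, $U$ contains $X_{\omega''}$ for all $\omega''\in\Omega$ close enough to $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:V}]
The complexity bound is \eqref{eq:sturmcomplexity}. By Proposition \ref{prop:local}, $[f]\mapsto h_f$ is a surjective homomorphism $\M(X_\D)\to V_d$.

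Suppose $h_f$ is the identity, and take $W,u,v$ as in Proposition \ref{prop:local}(2). Then $u\zeta=v\zeta$ for all $\zeta$ in a nonempty open subset of $\D$, which forces $u=v$. So $f\simeq\mathrm{id}$ on $\Sigma X_W$. Finitely many such sets $W$ cover $\D$, and we may shrink them to a clopen partition. Hence $f$ is isotopic to the identity.
\end{proof}

\subsection{The classification problem}
A countable Borel equivalence relation is \emph{universal} if every countable Borel equivalence relation is Borel reducible to it. The translation action of the free group $F_2$ on its set of subsets has a universal orbit relation \cite{DJK}.

Flow equivalence is a countable Borel equivalence relation on the space of subshifts of $\{0,1\}^\Z$. Indeed, there are countably many local rules. By Lemma \ref{lem:codes}, the assertion that two given rules define inverse flow equivalences between $X$ and $Y$ is a Borel condition on the languages of $X$ and $Y$.

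\begin{corollary}\label{cor:universal}
For every $\eps>0$, flow equivalence of subshifts of $\{0,1\}^\Z$ of complexity $O(n^{1+\eps})$ is a universal countable Borel equivalence relation.
\end{corollary}

\begin{proof}
Take $d=7$ and $q$ so large that $\log7/\log q\le\eps$. Identify four elements of $D$ with the generators of $F_2$ and their inverses, and call the other three $\#$, $\mathsf y$ and $\mathsf n$. Enumerate $F_2$. For $E\subset F_2$, let $z_i$ be $\mathsf y$ or $\mathsf n$ according as the $i$th element does or does not lie in $E$, and put
\[
c(E)=\#\,z_1\,\#\,z_1z_2\,\#\,z_1z_2z_3\,\#\cdots\in\D .
\]
Any tail of $c(E)$ determines $E$. Let $\partial F_2\subset\D$ be the set of infinite reduced words, and define the closed set
\[
\Omega_E=\partial F_2\cup\{\,g\,c(g^{-1}E): g\in F_2\,\},
\]
where $g$ is written as a reduced word. The map $E\mapsto X_{\Omega_E}$ is Borel by \eqref{eq:lang}, and its values have the required complexity by \eqref{eq:sturmcomplexity}.

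For $h\in F_2$, left multiplication on the initial reduced word is a homeomorphism $\Omega_E\to\Omega_{hE}$ which is locally a prefix replacement. So $X_{\Omega_E}$ and $X_{\Omega_{hE}}$ are flow equivalent, by Proposition \ref{prop:local}(1).

Conversely, suppose $X_{\Omega_E}$ and $X_{\Omega_{E'}}$ are flow equivalent. By Lemma \ref{lem:fokkink}, the point $c(E)\in\Omega_E$ shares a tail with a point of $\Omega_{E'}$. That point contains the letter $\#$, so it is $g\,c(g^{-1}E')$ for some $g$. Hence $E=g^{-1}E'$.
\end{proof}

\section{Minimal subshifts}

In Section 4, a reduced word of length $k$ multiplies lengths on one of the sets $Y_t$ by $q^k$, and the maps $\tilde\tau_u$ of Section 5 expand in a similar way. We now show that in a minimal subshift exponential expansion anywhere forces uniform expansion everywhere.

\begin{theorem}\label{thm:minimal}
Let $X$ be an infinite minimal subshift and $S\subset\M(X)$ a finite nonempty set. Either
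\[
\lim_{k\to\infty}\max_{f\in S^k}\|f\|^{1/k}=1,
\]
or $X$ is conjugate to a primitive substitution subshift.
\end{theorem}

The proof has two steps. The first uses a choice of record times in the manner of Pliss's lemma \cite{Pliss}. Fix representing codes with $\kappa_s\ge0$ for the elements of $S$, with rules of radius $r\geq1$. Let $m_k$ be the greatest length of a word in the local rule of a composite of $k$ of these codes, with $m_0=1$. The sequence $m_k$ is submultiplicative, and $\|f\|\le m_k$ for $f\in S^k$.

\begin{lemma}\label{lem:uniform}
If $\lim_k m_k^{1/k}>1$, then there is $g\in\M(X)$ such that $g_*\mu$ has mass greater than $1$ for every invariant probability measure $\mu$.
\end{lemma}

\begin{proof}
Choose $\lambda$ with $1<\lambda<\lim m_k^{1/k}$, and choose $i$ with $2r\sum_{j\ge i}\lambda^{-j}\le1/2$. By minimality there is $\delta>0$ such that $\mu([u])\ge\delta$ for all invariant probability measures $\mu$ and all words $u$ of $X$ with $|u|\le m_i$.

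Since $m_k\lambda^{-k}\to\infty$, there are arbitrarily large $N$ at which this sequence is at least as large as all its earlier terms. Fix such an $N>i$ with $\delta m_N>2m_i$. Then
\begin{equation}\label{eq:record}
m_{N-j}\le\lambda^{-j}m_N\qquad(0\le j\le N).
\end{equation}
Choose $s_1,\dots,s_N\in S$ and $x\in X$ such that the composite code, with $s_1$ applied first, has output of length $m_N$ at coordinate $0$ of $x$. Let $x^j$ be the image of $x$ after $j$ steps. Let $I_j$ be the interval of coordinates of $x^j$ occupied by the output of coordinate $0$ of $x$. Put $u=x^i_{I_i}$, so that $1\le|u|\le m_i$.

Define intervals $J_j\subset I_j$ for $i\le j\le N$ as follows. Let $J_i=I_i$. To obtain $J_{j+1}$, remove $r$ coordinates from each end of $J_j$ (or all of them, if there are too few) and take the coordinates occupied by the output of what remains. Each coordinate removed at step $j$ accounts for at most $m_{N-j}$ coordinates of $I_N$. By \eqref{eq:record},
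\[
|J_N|\ge m_N-2r\sum_{j=i}^{N-1}m_{N-j}\ge m_N/2 .
\]
The rules have radius $r$, so the word $x^{j+1}_{J_{j+1}}$ is determined by the word $x^j_{J_j}$, whatever surrounds it.

Let $g=s_N\cdots s_{i+1}$, with its composite code. We have shown that for \emph{every} $y\in[u]$, the output of the interval $[0,|u|)$ of $y$ has length at least $m_N/2$. So for every invariant probability measure $\mu$,
\[
|u|\int\kappa_g\,d\mu=\int\kappa_g^{(|u|)}\,d\mu\ge\frac{\delta m_N}{2}>m_i\ge|u| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimal}]
The norm $\|\cdot\|$ is submultiplicative, so the limit in the statement exists. Suppose it is not $1$. If it is greater than $1$, then Lemma \ref{lem:uniform} applies. If it is less than $1$, then some $f$ has $\|f\|<1$, and $g=f^{-1}$ satisfies the conclusion of that lemma. In either case we have an element $g$ which increases the mass of every nonzero invariant measure.

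Let $\gamma\in C(X,\Z)$ represent $(g^{-1})^*[1]$. For every invariant probability measure $\mu$, the integral $\int\gamma\,d\mu$ is the mass of $g^{-1}_*\mu$, so it lies strictly between $0$ and $1$. Hence all sufficiently long ergodic sums of $\gamma$ lie strictly between $0$ and their length. Take a Kakutani--Rokhlin partition with tall towers and with $\gamma$ constant on each level. From each tower choose as many levels as the sum of $\gamma$ over that tower. Their union is a nonempty proper clopen set $E$ with $[1_E]=[\gamma]$, so $g^*[1_E]=[1]$.

The natural flow equivalence from $X$ to $(E,\sigma_E)$ pulls $[1]$ back to $[1_E]$. Composing it with $g$ gives a flow equivalence $h$ from $X$ to $(E,\sigma_E)$ with $h^*[1]=[1]$. Therefore $h$ and $h^{-1}$ are represented by codes with $\kappa\equiv1$, that is, by equivariant continuous maps. By Lemma \ref{lem:codes} and minimality, their composites in either order are powers of $\sigma$ and of $\sigma_E$ respectively. So $(X,\sigma)$ is conjugate to $(E,\sigma_E)$.

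An expansive minimal Cantor system which is conjugate to its return system on a nonempty proper clopen set is conjugate to a primitive substitution subshift, by the theorem of Durand, Ormes and Petite \cite[Theorem 14]{DOP}.
\end{proof}

Two questions are left open by these results.

\begin{question}
Is $\M(X)$ amenable for every subshift with $P_X(n)=n^{1+o(1)}$?
\end{question}

\begin{question}
Is there a minimal subshift whose mapping class group is not amenable?
\end{question}

A substitution subshift has a finite-by-$\Z$ mapping class group \cite{SY}. So by Theorem \ref{thm:minimal}, in any such example every finitely generated subgroup would stretch invariant measures subexponentially, and it could not be built in the way the examples of this paper are.

\end{document}
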